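\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{On the boundary expansion of the Kobayashi metric and distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kobayashi metric and distance of a smoothly bounded strongly
convex domain in $\C^n$ have complete asymptotic expansions at the boundary.
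If $r$ is a defining function, then the square of the metric differs from the
complex Hessian of $-\log r$ by a function that is smooth up to the boundary.
For the distance $k$, the function $r(z)r(w)\sinh^2 k(z,w)/|z-w|^2$ is smooth up
to the boundary once the diagonal is blown up. The expansions converge if the
boundary is real-analytic. On a strongly pseudoconvex domain the same holds near
the complex tangential directions, and an example shows that smoothness can fail
in the normal direction. As an application, horospheres are of class $C^{3,1}$
at their center, and in general not of class $C^4$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $D \subset \C^n$, $n \geq 2$, be a bounded strongly pseudoconvex domain with
smooth ($C^\infty$) boundary. Write $D=\{r>0\}$, where $r$ is smooth near
$\overline D$ and $dr \neq 0$ on $\partial D$. The Bergman metric and the
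complete K\"ahler--Einstein metric of $D$ have expansions to all orders in $r$
and $\log r$, by Fefferman~\cite{Fefferman} and Lee--Melrose~\cite{LeeMelrose}.
Does the Kobayashi metric have such an expansion? Does the Kobayashi distance?

Denote the metric by $K_D(z;v)$ and the distance by $k_D(z,w)$, normalized so
that $K_\Delta(0;1)=1$ on the unit disc $\Delta$. Write
$\partial r=(r_{z_1},\dots,r_{z_n})$ and $a\cdot v=\sum a_jv_j$. The model for
$K_D^2$ is the complex Hessian of $-\log r$,
\begin{equation}
\cL(z;v)=\frac{|\partial r(z)\cdot v|^2}{r(z)^2}
-\frac{1}{r(z)}\sum_{j,k} r_{z_j\bar z_k}(z)v_j\bar v_k ,
\end{equation}
and the question concerns the remainder
\begin{equation}
R(z;v)=K_D(z;v)^2-\cL(z;v).
\end{equation}

Graham~\cite{Graham} found the leading behavior of $K_D$. His result was refined
by Ma~\cite{Ma} and by Fu~\cite{Fu}, who expanded $K_D$ with an error $O(|v|)$.
Such an error still allows $R$ to be unbounded. Balogh--Bonk~\cite{BaloghBonk}
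determined $k_D$ up to a bounded term, and
Kosi\'nski--Nikolov--\"Okten~\cite{KNO} determined $e^{k_D}-1$ up to a bounded
factor. These results give only the first terms, however smooth the boundary is.
To our knowledge the existence of a complete expansion has remained open, even
for strongly convex domains with real-analytic boundary.

The interior regularity is known when $D$ is \emph{strongly convex}, that is,
when the real Hessian of $r$ is negative definite on the tangent spaces of
$\partial D$. Call a holomorphic map $\varphi\colon\Delta\to D$ a
\emph{geodesic} if it has a holomorphic left inverse $D\to\Delta$. A geodesic is
an isometry for the Kobayashi and Carath\'eodory metrics and distances. Call
$\varphi$ \emph{stationary} if it is of class $C^{1/2}$ on $\overline\Delta$,
maps $\partial\Delta$ to $\partial D$, and for some positive
$\lambda\in C^{1/2}(\partial\Delta)$ the map
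\begin{equation} \label{eq:dual}
\widetilde\varphi(\zeta)=-\zeta\lambda(\zeta)\,\partial r\bigl(\varphi(\zeta)\bigr),
\qquad \zeta\in\partial\Delta,
\end{equation}
extends holomorphically to $\Delta$. We record the part of Lempert's
theory~\cite{Lempert81,Lempert84} that we use. For the dependence on parameters
see also \cite{BPT}.

\begin{thm}[Lempert] \label{thm:lempert}
Suppose $D$ is strongly convex.
\begin{enumerate}[(i)]
\item Any two points of $D$ lie on a geodesic. For $z\in D$ and
$v\in S^{2n-1}$ there is exactly one geodesic $\varphi_{z,v}$ that maps $0$ to
$z$ and whose derivative at $0$ is a positive multiple of $v$.
\item The geodesics are exactly the stationary discs. Each is a smooth embedding
of $\overline\Delta$, and $\lambda$ can be chosen so that
$\widetilde\varphi\cdot\varphi'\equiv1$.
\item The map $(z,v,\zeta)\mapsto\varphi_{z,v}(\zeta)$ is smooth on
$D\times S^{2n-1}\times\overline\Delta$. It is real-analytic if $\partial D$ is.
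\end{enumerate}
\end{thm}

Geodesics through a boundary point in a direction that is not complex tangential
were studied by Chang--Hu--Lee~\cite{CHL}, Bracci--Patrizio~\cite{BP},
Bracci--Patrizio--Trapani~\cite{BPT}, and Huang--Wang~\cite{HuangWang}. The
difficulty lies in the complex tangential directions, where the geodesics shrink
to points.

To treat the metric and the distance together, blow up the diagonal:
\begin{equation}
\cX=\{(z,w,\ell)\in\C^n\times\C^n\times\mathbb P^{n-1} \mid z-w\in\ell\}.
\end{equation}
This is a complex manifold of dimension $2n$. Let $X$ be the subset where
$z,w\in D$, and $\overline X$ the subset where $z,w\in\overline D$. With
$T^c_p\partial D$ the complex tangent space, put
\begin{equation}
\Sigma=\{(p,p,\ell) \mid p\in\partial D,\ \ell\subset T^c_p\partial D\}.
\end{equation}
Define $b$ on $X$ by
\begin{equation}
b(z,w,[z-w])=\frac{r(z)r(w)\sinh^2k_D(z,w)}{|z-w|^2},
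\qquad
b(z,z,[v])=\frac{r(z)^2K_D(z;v)^2}{|v|^2},
\end{equation}
where $z\neq w$ in the first formula. We identify $R$ with the function
$R(z;v)/|v|^2$ on the part of $X$ where $z=w$. A function on a subset of a
manifold is called smooth, or real-analytic, if it is locally the restriction of
such a function. Our main result is the following.

\begin{thm} \label{thm:main}
Suppose $D$ is strongly convex. Then:
\begin{enumerate}[(i)]
\item $R=K_D^2-\cL$ extends smoothly to $\overline D\times(\C^n\setminus\{0\})$.
\item $b$ extends smoothly to $\overline X$, and the extension vanishes exactly
on $\Sigma$.
\end{enumerate}
If $r$ is real-analytic, then both extensions are real-analytic.
\end{thm}

In particular, if $\nu$ is the inner unit normal at $p\in\partial D$, then
\begin{equation}
K_D(p+t\nu;v)^2\sim\sum_{j\geq-2}a_j(p;v)\,t^j \qquad\text{as } t\to0^+ .
\end{equation}
The expansion is uniform in $p$ and in unit vectors $v$, and it can be
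differentiated in all variables. It contains no logarithms and no fractional
powers, and it converges if $\partial D$ is real-analytic.

Without convexity we have the following.

\begin{thm} \label{thm:spsc}
Suppose $D$ is strongly pseudoconvex. Then:
\begin{enumerate}[(i)]
\item There is a constant $C$ such that $|R(z;v)|\leq C|v|^2$ on $D\times\C^n$.
The same holds with the Carath\'eodory metric in place of $K_D$.
\item The functions $R$ and $b$ extend smoothly to the boundary near every point
$(p,p,\ell)\in\Sigma$. Their Taylor series at this point depend only on the
Taylor series of $r$ at $p$. The extensions are real-analytic if $r$ is
real-analytic near $p$.
\end{enumerate}
\end{thm}

Both parts are sharp in the following sense. In general no choice of $r$ makes
$R$ tend to zero at the boundary, and for $n\geq 3$ the boundary values of $R$
contain the Chern--Moser tensor. Moreover, Theorem~\ref{thm:main} is false for
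general strongly pseudoconvex domains: in \S\ref{section:prelims} we give one
with real-analytic boundary for which $K_D$ fails to be $C^3$ in $v$ at the
normal direction, at points arbitrarily close to $\partial D$.

For strongly convex $D$ put $B(z,w)=|z-w|^2\,b(z,w,[z-w])$. The pluricomplex
Green function is $\log\tanh k_D$ by \cite{Lempert81}, so it equals
\begin{equation}
\frac12\log\frac{B(z,w)}{B(z,w)+r(z)r(w)} .
\end{equation}
Thus Theorem~\ref{thm:main} also describes its singularity when the point and the
pole reach the boundary together. The \emph{horospheres} of Abate~\cite{Abate}
with center $p\in\partial D$ are the sublevel sets of
$z\mapsto\lim_{w\to p}\bigl(k_D(z,w)-k_D(z_0,w)\bigr)$, where $z_0\in D$ is fixed.
Their boundaries are smooth away from $p$, see \cite{BP,BPT}. We find the
regularity at $p$.

\begin{cor} \label{cor:horo}
Suppose $D$ is strongly convex and $p\in\partial D$. The horospheres with center
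$p$ are the sets $\{z\in D \mid B(z,p)<c\,r(z)\}$, $c>0$. Near $p$ their
boundaries are of class $C^{3,1}$ and strongly convex. If $n\geq3$ and $p$ is not
an umbilical point of $\partial D$, then none of them is of class $C^4$ near $p$.
\end{cor}

The method comes from the work of Lebl, Noell, and Ravisankar~\cite{LNR1,LNR2}
on hypersurfaces $s=\rho(z,\bar z)$ in $\C^n\times\R$. They extend a function $f$
holomorphically on each leaf $s=\mathrm{const}$, and prove that the extension $F$
is smooth at a CR singularity without estimating its derivatives on small discs.
On the hypersurface one has $f_{\bar z}=F_s\rho_{\bar z}$, and a formal extension
makes it possible to divide by $\rho_{\bar z}$. The derivatives of $F$ are then
again extensions of smooth functions, and the maximum principle can be applied to
each in turn. We show that a CR singularity is present in Lempert's theory. The
boundaries of the geodesics that shrink to a point of $\Sigma$ fit together into
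one smooth map of the quadric $s=|x|^2$ in $\C\times\R$. The argument of
\cite{LNR2} makes the geodesics themselves smooth in $(x,s)$, and these variables
turn out to be part of a coordinate system on $\cX$.

The paper is arranged as follows. In \S\ref{section:prelims} we give a criterion
for smoothness in terms of families of geodesics, and examples concerning the
hypotheses. We verify the criterion along a fixed geodesic in
\S\ref{section:fixed}. In \S\ref{section:small} we construct the small geodesics,
and in \S\ref{section:CRsing} we prove the extension lemma at the CR singularity.
The two theorems are proved in \S\ref{section:tangential}. In
\S\ref{section:further} we compute $R$ on $\Sigma$ and prove
Corollary~\ref{cor:horo}.

\section{Preliminaries and examples} \label{section:prelims}

Let $\Lambda\subset\R^{4n-4}$ be open, and let $\sigma\colon\Lambda\to\R$ be
either the constant $1$ or the first coordinate. Put
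\begin{equation}
\begin{split}
P&=\{(x,t)\in\C\times\Lambda \mid |x|^2\leq\sigma(t)\},\\
P_2&=\{(x,y,t)\in\C^2\times\Lambda \mid |x|^2\leq\sigma(t),\ |y|^2\leq\sigma(t)\}.
\end{split}
\end{equation}
In both cases $P$ is a manifold with boundary, with defining function
$\sigma-|x|^2$, and $P_2$ is the closure of its interior in $\C^2\times\Lambda$.
A \emph{family of geodesics} is a smooth map $\Phi\colon P\to\overline D$ that
sends the boundary of $P$ to $\partial D$, such that
$\zeta\mapsto\Phi(\sqrt{\sigma(t)}\,\zeta,t)$ is a geodesic whenever $\sigma(t)>0$.

Extend such a $\Phi$ smoothly to a neighborhood of $P$, real-analytically if
$\Phi$ is real-analytic. There is a smooth function $\mu$ with
\begin{equation} \label{eq:mu}
r\bigl(\Phi(x,t)\bigr)=\bigl(\sigma(t)-|x|^2\bigr)\mu(x,t).
\end{equation}
Near $P_2$ define
\begin{equation}
\Psi(x,y,t)=\int_0^1\Phi_x\bigl(y+\tau(x-y),t\bigr)\,d\tau ,
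\end{equation}
and where $\Psi\neq0$ define a map into $\cX$ by
\begin{equation}
E(x,y,t)=\bigl(\Phi(y,t)+(x-y)\Psi(x,y,t),\ \Phi(y,t),\ [\Psi(x,y,t)]\bigr).
\end{equation}
On $P_2$ the first component of $E$ is $\Phi(x,t)$.

\begin{prop} \label{prop:chart}
Let $m=(x_0,y_0,t_0)\in P_2$. Suppose that $\Psi(m)\neq0$, that $\mu$ is positive
at $(x_0,t_0)$ and $(y_0,t_0)$, and that $dE$ is injective at $m$. Then $E$ is a
diffeomorphism from a neighborhood $V$ of $m$ onto an open subset of $\cX$, and
$E(V\cap P_2)=E(V)\cap\overline X$. Near $E(m)$ the functions $b$ and $R$ have
smooth extensions, given by
\begin{equation} \label{eq:bR}
b\circ E=\frac{\sigma(t)\mu(x,t)\mu(y,t)}{|\Psi(x,y,t)|^2},
\qquad
R(\Phi;\Phi_x)=(\log\mu)_{x\bar x}.
\end{equation}
These are real-analytic if $\Phi$ is real-analytic and $r$ is real-analytic near
its image.
\end{prop}

\begin{proof}
Source and target have real dimension $4n$, so $E$ is a local diffeomorphism, and
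clearly $E(V\cap P_2)\subset\overline X$. Conversely, suppose that $(x,y,t)$ is
near $m$ and $E(x,y,t)=(z,w,\ell)\in\overline X$. From $r(w)\geq0$ and
\eqref{eq:mu} we get $|y|^2\leq\sigma(t)$. Suppose that $d=|x|^2-\sigma(t)$ is
positive. It is small, since $m\in P_2$. We have
\begin{equation}
\Phi(x,t)-z=(\bar x-\bar y)\int_0^1\Phi_{\bar x}\bigl(y+\tau(x-y),t\bigr)\,d\tau .
\end{equation}
The function $\Phi_{\bar x}$ vanishes on $P$, hence to infinite order on its
boundary, and $|y+\tau(x-y)|^2-\sigma(t)\leq d$. So $\Phi(x,t)-z=O(d^2)$, and
$r(z)=-d\,\mu(x,t)+O(d^2)<0$. This is a contradiction, and thus $(x,y,t)\in P_2$.

By \eqref{eq:mu}, the points of $X$ correspond to $|x|^2<\sigma$ and
$|y|^2<\sigma$. At these points the isometry property of geodesics gives
\begin{equation}
\begin{split}
\sinh^2k_D\bigl(\Phi(x,t),\Phi(y,t)\bigr)
&=\frac{\sigma|x-y|^2}{(\sigma-|x|^2)(\sigma-|y|^2)},\\
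K_D(\Phi;\Phi_x)^2&=\frac{\sigma}{(\sigma-|x|^2)^2}
=-\bigl(\log(\sigma-|x|^2)\bigr)_{x\bar x}.
\end{split}
\end{equation}
As $\Phi$ is holomorphic in $x$ there, we also have
$\cL(\Phi;\Phi_x)=-(\log r\circ\Phi)_{x\bar x}$. Together with \eqref{eq:mu}
these identities give \eqref{eq:bR} on $X$. The right sides of \eqref{eq:bR} are
smooth near $m$, and $z=w$ corresponds to $x=y$. The proposition follows.
\end{proof}

The proof shows that $X$ is dense in $\overline X$ near $E(m)$. Hence the
extensions obtained from different families agree on $\overline X$.

\begin{example}
\emph{The ball.}

For $r=1-|z|^2$ we have $R=0$, and $b(z,w,\ell)$ is the square of the radius of
the disc $D\cap(z+\ell)$. This radius vanishes exactly when the line is tangent
to the sphere.
\end{example}

\begin{example}
\emph{The remainder cannot be removed by a choice of $r$, and the blow-up is
needed.}

Let $n=3$ and $r=1-|z|^2-|z_1|^4$. Take $z=(0,0,a)$ with $0<a<1$, and
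$v=(v_1,v_2,0)\neq 0$. Define $t>0$ by $t^2|v|^2+t^4|v_1|^4=1-a^2$. The disc
$\zeta\mapsto z+t\zeta v$ is stationary with $\lambda=1$. Hence
$K_D(z;v)^2=t^{-2}$, while $\cL(z;v)=|v|^2/(1-a^2)$. Therefore
\begin{equation}
R(z;v)=\frac{t^2|v_1|^4}{1-a^2}\longrightarrow\frac{|v_1|^4}{|v|^2}
\qquad\text{as } a\to1 .
\end{equation}
The limit is not a quadratic form. Replacing $r$ by $e^\psi r$ only adds the
complex Hessian of $\psi$ to $R$, so it cannot remove the limit. We also see that
$K_D(z;\cdot)^2$ is not a quadratic form for $a$ near $1$, so $B$ is not of class
$C^2$ on $D\times D$.
\end{example}

\begin{example} \label{example:tube}
\emph{Without convexity, smoothness can fail in the normal direction.}

Let $D\subset\C^2$ be given by $(\log|z_1|)^2+(\log|z_2|)^2<1$. It is bounded and
strongly pseudoconvex, with real-analytic boundary. The exponential map is a
covering of $D$ by the tube $T=\{|\Re z|<1\}$, so it preserves the Kobayashi
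metric. Extremal discs in convex tubes were studied by Zaj\k{a}c~\cite{Zajac};
here a direct estimate suffices. Fix $a\in(0,1)$ and put
\begin{equation}
\kappa(\epsilon)=1/K_T\bigl((a,0);(1,i\epsilon)\bigr).
\end{equation}
We show that $\kappa$ is not $C^3$ near $0$. As $a\to1$, the point $(a,0)$ tends
to a boundary point with normal $(1,0)$.

Integrals below are means over the circle $\zeta=e^{i\theta}$. Holomorphic maps
$\varphi\colon\Delta\to T$ with $\varphi(0)=(a,0)$ correspond, through the
boundary values of $\Re\varphi$, to measurable maps
$g\colon\partial\Delta\to\R^2$ with $|g|\leq1$ and mean $(a,0)$. Thus
$\kappa(\epsilon)$ is the largest $\kappa$ for which some such $g$ satisfies
\begin{equation} \label{eq:moments}
2\int g_1\bar\zeta=\kappa,\qquad 2\int g_2\bar\zeta=i\epsilon\kappa .
\end{equation}
Choose $c\in(-1,1)$ so that the sign of $m=\cos\theta-c$ has mean $a$, and let
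$\kappa_0=2\int\sgn(m)\cos\theta>0$. Whenever \eqref{eq:moments} holds,
\begin{equation} \label{eq:defect}
\kappa_0-\kappa=2\int(\sgn m-g_1)\,m\geq2\int(1-|g_1|)|m|\geq\int g_2^2|m| .
\end{equation}
In particular $\kappa(0)=\kappa_0$. Split the circle into the set where
$|m|\leq\epsilon^2$ and its complement, and use the Cauchy--Schwarz inequality on
the latter. We get
\begin{equation}
|\epsilon|\kappa\leq2\int|g_2|\leq C\epsilon^2
+C(\kappa_0-\kappa)^{1/2}\bigl(\log(1/|\epsilon|)\bigr)^{1/2}.
\end{equation}
Hence $\kappa_0-\kappa(\epsilon)\geq c_1\epsilon^2/\log(1/|\epsilon|)$ for small
$\epsilon\neq0$, with $c_1>0$.

In the other direction, let $\gamma$ be a bounded odd real function of $\theta$
with $2\int\gamma\bar\zeta=i$. Take $g_2=t\gamma$ and
$g_1=\sqrt{1-t^2\gamma^2}\,\sgn(\cos\theta-c_t)$, where $c_t=c+O(t^2)$ is chosen
so that $g_1$ has mean $a$. Then \eqref{eq:moments} holds with
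$\epsilon=t/\kappa$, and the equality in \eqref{eq:defect} gives
$\kappa_0-\kappa=t^2\int\gamma^2|m|+O(t^4)$. If $\gamma$ is the appropriate
multiple of $\sin\theta/(|m|+\eta)$, then
\begin{equation}
\int\gamma^2|m|\leq\Bigl(4\int\frac{\sin^2\theta}{|m|+\eta}\Bigr)^{-1}
\longrightarrow0\qquad\text{as }\eta\to0^+ .
\end{equation}
So $\kappa_0-\kappa(\epsilon)=o(\epsilon^2)$. If $\kappa$ were $C^3$, this
difference would be $O(|\epsilon|^3)$, contrary to the lower bound.
\end{example}

\section{Regularity along a fixed geodesic} \label{section:fixed}

In this section $D$ is strongly convex. For a geodesic $\varphi$ and
$x,y\in\overline\Delta$ write
\begin{equation}
E_\varphi(x,y)=\Bigl(\varphi(x),\varphi(y),
\Bigl[\frac{\varphi(x)-\varphi(y)}{x-y}\Bigr]\Bigr)\in\overline X ,
\end{equation}
where the quotient means $\varphi'(x)$ if $x=y$. The quotient never vanishes,
because $\varphi$ is an embedding. The proof of the next lemma is an
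infinitesimal form of the uniqueness arguments in \cite{Lempert81,CHL}.

\begin{lemma} \label{lemma:fixed}
Let $\varphi$ be a geodesic and $\zeta_1,\zeta_2\in\overline\Delta$. Near
$E_\varphi(\zeta_1,\zeta_2)$ the functions $b$ and $R$ extend smoothly, with
$b>0$. The extensions are real-analytic if $r$ is.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lempert}, the geodesics form a manifold $D\times S^{2n-1}$ of
dimension $4n-1$. A tangent vector at $\varphi$ gives a variation
$J=\frac{d}{d\tau}\varphi_\tau|_{\tau=0}$, which is holomorphic on $\Delta$ and
smooth on $\overline\Delta$. The tangent vector is determined by $J(0)$ and
$J'(0)$, so we identify it with $J$.

On $\partial\Delta$ we have $\Re(\partial r(\varphi)\cdot J)=0$. Hence the
holomorphic function $a=\widetilde\varphi\cdot J$ satisfies $\Re(\bar\zeta a)=0$
there, and so $a=\alpha+i\beta\zeta-\bar\alpha\zeta^2$ with $\alpha\in\C$ and
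$\beta\in\R$. The condition
\begin{equation} \label{eq:normalJ}
\widetilde\varphi\cdot J\equiv0
\end{equation}
thus defines a subspace of real codimension at most three. Choose a real-analytic
submanifold $\Lambda$ of dimension $4n-4$ through $\varphi$ whose tangent space at
$\varphi$ lies in this subspace. It gives a family of geodesics $\Phi$ with
$\sigma=1$.

Differentiating \eqref{eq:mu} gives $\partial r(\Phi)\cdot\Phi_x=-\bar x\mu$ for
$|x|=1$. Comparing with \eqref{eq:dual} and
$\widetilde\varphi\cdot\varphi'=1$, we find $\lambda\mu=1$ on the circle, for each
member of the family. So $\mu>0$ on $P$, and the maps $\widetilde\varphi$ depend
smoothly on the parameter. By Proposition~\ref{prop:chart}, it remains to show
that $dE$ is injective at $(\zeta_1,\zeta_2,\varphi)$.

Let $(\dot\zeta_1,\dot\zeta_2,J)$ be in the kernel. Then
$J(\zeta_j)+\dot\zeta_j\varphi'(\zeta_j)=0$ for $j=1,2$. Pairing with
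$\widetilde\varphi(\zeta_j)$ gives $\dot\zeta_j=0$, and so $J(\zeta_j)=0$. If
$\zeta_1=\zeta_2$, the last component of $E$ shows in addition that $J'(\zeta_1)$
is a multiple of $\varphi'(\zeta_1)$. The derivative of \eqref{eq:normalJ} gives
$\widetilde\varphi(\zeta_1)\cdot J'(\zeta_1)=0$, so $J'(\zeta_1)=0$. In all cases
\begin{equation}
J=(\zeta-\zeta_1)(\zeta-\zeta_2)J_0 ,
\end{equation}
with $J_0$ holomorphic on $\Delta$ and smooth on $\overline\Delta$.

Let $\widetilde J$ be the corresponding variation of $\widetilde\varphi$, and put
$\omega=\widetilde J\cdot J$. This function is holomorphic on $\Delta$ and smooth
on $\overline\Delta$. On $\partial\Delta$, condition \eqref{eq:normalJ} says that
$\partial r(\varphi)\cdot J=0$. Differentiating \eqref{eq:dual} therefore gives
\begin{equation}
\omega=-\zeta\lambda\sum_{j,k}\bigl(r_{z_jz_k}(\varphi)J_jJ_k
+r_{z_j\bar z_k}(\varphi)J_j\bar J_k\bigr)\qquad\text{on }\partial\Delta .
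\end{equation}
Consequently $|\omega|\leq C|J|^2$ on $\partial\Delta$, and by strong convexity
$\Re(\bar\zeta\omega)\geq c|J|^2$ there, with $c>0$.

At an interior zero of $J$, the function $\omega$ vanishes to at least the same
order. At a zero on the circle, it vanishes to at least twice that order. Hence
\begin{equation}
g=\frac{\omega}{\prod_{j=1}^2(\zeta-\zeta_j)(1-\bar\zeta_j\zeta)}
\end{equation}
is holomorphic on $\Delta$ and continuous on $\overline\Delta$. On the circle
$(\zeta-\zeta_j)(1-\bar\zeta_j\zeta)=\zeta|\zeta-\zeta_j|^2$, so
$\Re(\zeta g)\geq c|J_0|^2$. But $\zeta g$ has mean zero. Thus $J_0=0$, and $dE$
is injective.
\end{proof}

\section{Small stationary discs} \label{section:small}

We return to a strongly pseudoconvex $D$, and fix $p_0\in\partial D$. We use the
following result of Forn\ae ss~\cite[Proposition~1]{Fornaess}. There are a
neighborhood $U_0$ of $p_0$, a bounded strongly convex domain
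$\Omega\subset\C^n$ with smooth boundary, and a holomorphic map
$G\colon D\cup U_0\to\C^n$, injective on $U_0$, such that
\begin{equation} \label{eq:fornaess}
G(D)\subset\Omega,\qquad G(U_0\cap D)=G(U_0)\cap\Omega .
\end{equation}
Its use for localizing Lempert's theory goes back to
Burns--Krantz~\cite{BurnsKrantz} and Huang~\cite{Huang}; see also \cite{BFW}.

\begin{prop} \label{prop:smallgeod}
Let $\varphi\colon\overline\Delta\to U_0$ be nonconstant, of class $C^{1/2}$, and
holomorphic on $\Delta$, with $\varphi(\partial\Delta)\subset\partial D$. Suppose
that \eqref{eq:dual} extends holomorphically for some positive
$\lambda\in C^{1/2}(\partial\Delta)$. Then $\varphi$ is a geodesic of $D$.
\end{prop}

\begin{proof}
The disc $G\circ\varphi$ is nonconstant and has its boundary on $\partial\Omega$.
By strong convexity and the maximum principle it maps $\Delta$ into $\Omega$, and
so $\varphi(\Delta)\subset D$. The condition on \eqref{eq:dual} is preserved by
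biholomorphisms and by changes of the defining function. So $G\circ\varphi$ is
stationary, and it has a left inverse $\pi$ by Theorem~\ref{thm:lempert}. Then
$\pi\circ G$ is a left inverse of $\varphi$ on $D$.
\end{proof}

A stationary disc lifts to a disc attached to the projectivized conormal bundle of
$\partial D$, which is totally real by Webster~\cite{Webster}. One can therefore
construct small stationary discs by an equation of Bishop type~\cite{Bishop}, as
Tumanov did in \cite{Tumanov}. We need a version of the equation that commutes
with rotations and is nondegenerate at the constant disc, with no rescaling.

\begin{lemma} \label{lemma:exp}
There is a smooth map $f$ with values in $\partial D$, defined on a neighborhood
of $(p_0,0)$ in the bundle $T^c\partial D$ that is invariant under rotation of the
fibers, such that:
\begin{enumerate}[(i)]
\item $f(p,e)=p+e+O(|e|^2)$.
\item For $e\neq0$, the map $\zeta\mapsto f(p,\zeta e)$ on $\partial\Delta$ is the
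boundary value of a geodesic.
\end{enumerate}
If $r$ is real-analytic near $p_0$, then $f$ is real-analytic.
\end{lemma}

\begin{proof}
For $p\in\partial D$ near $p_0$ we choose local holomorphic coordinates
$(z',z_n)$ centered at $p$ in which $D$ is given by
\begin{equation} \label{eq:graph}
\Im z_n>h(z',u),\qquad u=\Re z_n,\qquad h=|z'|^2+O(3).
\end{equation}
To do so, first apply a translation and a unitary map to get $h=O(2)$. The
quadratic part of $h$ is a positive Hermitian form in $z'$ plus $\Im Q(z',u)$,
where $Q$ is a holomorphic quadratic form. Replace $z_n$ by $z_n-Q(z)$, and change
$z'$ linearly. These steps can be carried out by fixed real-analytic formulas in
the derivatives of $r$ at $p$. So the coordinates and $h$ depend smoothly on $p$,
and real-analytically if $r$ is real-analytic. We suppress $p$ from the notation.

On $\partial D$ we have
\begin{equation} \label{eq:conormal}
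\partial(h-\Im z_n)=(1-ih_u)\Bigl(\bar z'+N(z',u),\ \frac i2\Bigr),
\qquad N=\frac{h_{z'}}{1-ih_u}-\bar z'=O(2).
\end{equation}
Let $\Pi$ be the operator on functions on $\partial\Delta$ that keeps the Fourier
terms $\zeta^j$ with $j\geq2$. Let $\cH$ be the conjugation operator: for real $g$,
the function $\cH g$ is real with mean zero, and $g+i\cH g$ extends
holomorphically. For $\xi\in\C^{n-1}$ consider the system
\begin{equation} \label{eq:bishop}
Z=\zeta\xi-\Pi\,\overline{N(Z,U)},\qquad U=-\cH\,h(Z,U)
\end{equation}
for $(Z,U)$ in the Sobolev space $W^{1,2}(\partial\Delta,\C^{n-1}\times\R)$.

The operators $\Pi$ and $\cH$ are bounded on the Banach algebra
$W^{1,2}\subset C^{1/2}$. Composition with a smooth function is a smooth operator
on this space, and composition with a real-analytic function is real-analytic.
Both $N$ and $h$ vanish to second order at the origin, for every $p$. By the
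implicit function theorem, for $p$ near $p_0$ and $|\xi|$ small the system has a
unique solution $(Z_\xi,U_\xi)$ in a small ball about $0$. The solution is smooth
in $(p,\xi)$, real-analytic in the real-analytic case, and
\begin{equation} \label{eq:firstorder}
Z_\xi=\zeta\xi+O(|\xi|^2),\qquad U_\xi=O(|\xi|^2).
\end{equation}

Put $\varphi_\xi=\bigl(Z_\xi,\,U_\xi+ih(Z_\xi,U_\xi)\bigr)$. This map takes the
circle to $\partial D$, and it extends holomorphically to $\Delta$ by
\eqref{eq:bishop}. The coefficient of $\zeta$ in $Z_\xi$ is $\xi$, so
$\varphi_\xi$ is nonconstant for $\xi\neq0$. By the first equation, $Z+\overline N$
has no Fourier terms of degree greater than one. Hence $\zeta(\overline Z+N)$
extends holomorphically. Along $\varphi_\xi$ write $1-ih_u=e^{\alpha+i\beta}$ with
real $\alpha,\beta\in W^{1,2}$, and put $\lambda=e^{-\alpha-\cH\beta}$. By
\eqref{eq:conormal},
\begin{equation}
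\zeta\lambda\,\partial(h-\Im z_n)
=e^{i(\beta+i\cH\beta)}\Bigl(\zeta(\overline Z+N),\ \frac{i\zeta}2\Bigr)
\end{equation}
along $\varphi_\xi$, and the right side extends holomorphically. For $(p,\xi)$
close to $(p_0,0)$ the disc lies in $U_0$. By Proposition~\ref{prop:smallgeod} it
is a geodesic if $\xi\neq0$.

Rotations of the circle are isometries of $W^{1,2}$, and they commute with $\Pi$
and $\cH$. Uniqueness of the solution gives
\begin{equation}
\varphi_\xi(\zeta)=\varphi_{\zeta\xi}(1),\qquad |\zeta|=1 .
\end{equation}
Let $e\in T^c_p\partial D$ be the vector with components $(\xi,0)$, and let
$f(p,e)$ be the point with coordinates $\varphi_\xi(1)$. Evaluation at $1$ is a
bounded linear map, so $f$ has the stated regularity. The last identity gives
(ii), and \eqref{eq:firstorder} gives (i).
\end{proof}

\section{Extension at the CR singularity} \label{section:CRsing}

Lemma~\ref{lemma:exp} describes only the boundaries of the small geodesics. To
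pass to the interiors, regard a function of $x\in\C$ as a function on the quadric
$s=|x|^2$. The quadric has a CR singularity at the origin, and it bounds
\begin{equation}
H_+=\{(x,s)\in\C\times\R \mid |x|^2\leq s<\delta^2\}.
\end{equation}
Let $O\subset\R^d$ be an open set of parameters. Denote by $\cA$ the set of smooth
functions $f(x,q)$ on $\{|x|<\delta\}\times O$ that extend holomorphically in $x$
from every circle $|x|^2=s$, $0<s<\delta^2$, for every $q$. Write $F(x,s,q)$ for
the extension, and put $F(0,0,q)=f(0,q)$. Let $\sum f_{jk}(q)x^j\bar x^k$ be the
Taylor series of $f$ at $x=0$.

\begin{lemma} \label{lemma:ext}
If $f\in\cA$, then $F$ is smooth on $H_+\times O$, and its Taylor series in
$(x,s)$ at $(0,0,q)$ is
\begin{equation} \label{eq:formal}
\sum_{j\geq k}f_{jk}(q)\,x^{j-k}s^k .
\end{equation}
If $f$ is real-analytic, then $F$ is real-analytic near $\{(0,0)\}\times O$.
\end{lemma}

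Without parameters this is a special case of the results of \cite{LNR1}. We give
the proof with parameters, following the scheme of \cite{LNR2}. For our quadric
the division step is elementary.

\begin{claim} \label{claim:formal}
If $f\in\cA$, then $f_{jk}=0$ for $j<k$.
\end{claim}

\begin{proof}
The $m$th Fourier coefficient of $f$ on the circle $|x|=\tau$ has the Taylor
series $\sum_{j-k=m}f_{jk}(q)\tau^{j+k}$. It vanishes identically when $m<0$.
\end{proof}

\begin{claim} \label{claim:cont}
If $f\in\cA$, then $F$ is continuous on $H_+\times O$, and smooth on the part
where $s>0$.
\end{claim}

\begin{proof}
For $s>0$, the function $F(\sqrt s\,\zeta,s,q)$ is a power series in $\zeta$ whose
coefficients are the Fourier coefficients of $f(\sqrt s\,\zeta,q)$. They decay
rapidly, as do their derivatives in $(s,q)$, locally uniformly. This gives
smoothness up to the boundary. At $s=0$ we use the maximum principle:
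\begin{equation}
|F(x,s,q)-f(0,q_0)|\leq\max_{|x'|^2=s}|f(x',q)-f(0,q_0)| .
\end{equation}
The right side tends to zero as $(s,q)\to(0,q_0)$.
\end{proof}

\begin{claim} \label{claim:div}
If $f\in\cA$, then on the set $s>0$ each of $F_s$, $F_x$, $F_{q_i}$ is the
extension of an element of $\cA$.
\end{claim}

\begin{proof}
These derivatives are holomorphic in $x$, so we need to show that their boundary
values are smooth across $x=0$. Differentiate $f(x,q)=F(x,|x|^2,q)$ for $x\neq0$:
\begin{equation}
f_{\bar x}=xF_s,\qquad f_x=F_x+\bar xF_s,\qquad f_{q_i}=F_{q_i}.
\end{equation}
It suffices to show that $f_{\bar x}/x$ is smooth. By Claim~\ref{claim:formal},
every term in the Taylor series of $f_{\bar x}$ is divisible by $x$. So for every
$m$ we can write $f_{\bar x}=xg_m+\rho_m$, where $g_m$ and $\rho_m$ are smooth and
$\rho_m$ vanishes to order $m$ along $x=0$. The quotient $\rho_m/x$, extended by
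zero, is of class $C^{m-2}$. As $m$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:ext}]
We have $F_{\bar x}=0$. By Claim~\ref{claim:div} and induction, every partial
derivative of $F$ is the extension of an element of $\cA$. By
Claim~\ref{claim:cont} it extends continuously to $H_+\times O$. So $F$ is smooth
on this manifold with boundary. Its Taylor series does not involve $\bar x$, and
it becomes that of $f$ when $s=x\bar x$. This gives \eqref{eq:formal}.

If $f$ is real-analytic, then $|f_{jk}|\leq C^{j+k+1}$ on a complex neighborhood
of any given $q_0$. Hence \eqref{eq:formal} converges near $(0,0,q_0)$. The sum is
holomorphic in $x$ and equals $f$ on the quadric, so it equals $F$.
\end{proof}

\section{Regularity at the complex tangential directions} \label{section:tangential}

Let $D$ be strongly pseudoconvex, and fix $q_0=(p_0,p_0,\ell_0)\in\Sigma$. The
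manifold $\Sigma$ has dimension $4n-5$. Let $O$ be a small coordinate
neighborhood of $q_0$ in $\Sigma$. For $q=(p,p,\ell)\in O$ choose a nonzero vector
$e(q)\in\ell$ that depends holomorphically on $\ell$. By Lemma~\ref{lemma:exp},
the components of
\begin{equation}
(x,q)\longmapsto f\bigl(p,x\,e(q)\bigr)
\end{equation}
belong to $\cA$ for small $\delta$. Let $\Phi(x,s,q)$ be the extension. By
Lemma~\ref{lemma:ext} it is a family of geodesics, with $t=(s,q)$ and
$\sigma(t)=s$, and
\begin{equation} \label{eq:Phi0}
\Phi(0,0,q)=p,\qquad \Phi_x(0,0,q)=e(q).
\end{equation}
If $r$ is real-analytic near $p_0$, then $\Phi$ is real-analytic after we shrink
$\delta$ and $O$.

\begin{lemma} \label{lemma:tangential}
This family satisfies the hypotheses of Proposition~\ref{prop:chart} at
$(x,y,s,q)=(0,0,0,q_0)$.
\end{lemma}

\begin{proof}
Write $e=e(q_0)$. At the given point $\Psi=e\neq0$. Apply
$\partial_x\partial_{\bar x}$ to \eqref{eq:mu}. Since $\Phi_{\bar x}$ vanishes on
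$P$ with all its derivatives, we get
\begin{equation}
\mu(0,0,q_0)=-\sum_{j,k}r_{z_j\bar z_k}(p_0)e_j\bar e_k>0 .
\end{equation}

Write $E=(z,w,\ell)$, and let $(\dot x,\dot y,\dot s,\dot q)$ be in the kernel of
$dE$. From $z-w=(x-y)\Psi$ we get $\dot x=\dot y$. From $r(w)=(s-|y|^2)\mu$ we get
$\dot s=0$.

Next consider the function $\partial r(w)\cdot\Psi$. It vanishes at our point, and
up to a nonvanishing smooth factor it is a smooth function of $(w,\ell)$. So its
derivative along the given vector is zero. On the part of $P_2$ where $x=y$ it
equals
\begin{equation}
(r\circ\Phi)_x=-\bar x\mu+(s-|x|^2)\mu_x .
\end{equation}
Hence $\overline{\dot x}\,\mu(0,0,q_0)=0$, and $\dot x=\dot y=0$. Finally
$E(0,0,0,q)=q$ by \eqref{eq:Phi0}, so $\dot q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spsc}(ii)]
The regularity follows from Lemma~\ref{lemma:tangential} and
Proposition~\ref{prop:chart}. Note that $b=0$ on $\Sigma$ by \eqref{eq:bR}.

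For the statement about Taylor series, parametrize $\partial D$ and $\Sigma$ as
graphs over their tangent spaces. The Taylor series of $r$ at $p_0$ then
determines those of the coordinates in \eqref{eq:graph} and of $h$, in all
variables including $p$. Repeated differentiation of \eqref{eq:bishop} determines
the Taylor series of $f$ at $(p_0,0)$, and \eqref{eq:formal} determines that of
$\Phi$. These determine the Taylor series of $\mu$, $\Psi$, $E$, and $E^{-1}$, and
so by \eqref{eq:bR} those of $b$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The points of $\Sigma$ have just been treated. By Lemma~\ref{lemma:fixed}, it
suffices to show that each $m\in\overline X\setminus\Sigma$ has the form
$E_\varphi(x,y)$ for a geodesic $\varphi$ and $x,y\in\overline\Delta$.

Contracting $\overline D$ toward an interior point shows that $m$ is a limit of
points $m_j\in X$. By Theorem~\ref{thm:lempert} we can write
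$m_j=E_{\varphi_j}(x_j,y_j)$. After composing with an automorphism of $\Delta$, we
may assume that $r\circ\varphi_j$ attains its maximum at $0$. Then
\begin{equation} \label{eq:deepest}
\partial r\bigl(\varphi_j(0)\bigr)\cdot\varphi_j'(0)=0 .
\end{equation}
Pass to a subsequence so that $\varphi_j(0)\to z$,
$\varphi_j'(0)/|\varphi_j'(0)|\to v$, $x_j\to x$, and $y_j\to y$. If $z\in D$,
then $m=E_{\varphi_{z,v}}(x,y)$ by Theorem~\ref{thm:lempert}(iii), as required.

Suppose that $z\in\partial D$. Then $q_0=(z,z,[v])$ lies in $\Sigma$ by
\eqref{eq:deepest}, and $E_{\varphi_j}(0,0)\to q_0$. By
Lemma~\ref{lemma:tangential} and Proposition~\ref{prop:chart}, for large $j$ we
have
\begin{equation}
E_{\varphi_j}(0,0)=E(a_j,a_j,s_j,q_j),\qquad |a_j|^2<s_j,\quad s_j\to0,\quad q_j\to q_0 .
\end{equation}
By the uniqueness in Theorem~\ref{thm:lempert}(i), the geodesic $\varphi_j$ is a
reparametrization of $\Phi(\cdot,s_j,q_j)$. So $m_j=E(x_j',y_j',s_j,q_j)$ with
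$|x_j'|^2<s_j$ and $|y_j'|^2<s_j$. Hence $m=q_0\in\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spsc}(i)]
The estimate is clear on compact subsets of $D$, so we work near a point
$p_0\in\partial D$. Take $G$, $\Omega$, $U_0$ as in \eqref{eq:fornaess}. Intersect
$\Omega$ with a small ball centered at $G(p_0)$, and round the edge by taking a
regularized maximum of strongly convex defining functions. This gives a smoothly
bounded strongly convex domain $\Omega'\subset G(U_0\cap D)$ that coincides with
$\Omega$ near $G(p_0)$. Let $C_D$ be the Carath\'eodory metric. Since
$C_\Omega=K_\Omega$, for $z\in D$ near $p_0$ we have
\begin{equation}
K_\Omega\bigl(G(z);G'(z)v\bigr)\leq C_D(z;v)\leq K_D(z;v)
\leq K_{\Omega'}\bigl(G(z);G'(z)v\bigr).
\end{equation}
Near $p_0$, defining functions of $\Omega$ and $\Omega'$ pull back to positive
smooth multiples of $r$. By Theorem~\ref{thm:main}, the squares of both outer
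terms are therefore $\cL(z;v)+O(|v|^2)$.
\end{proof}

\section{Further consequences} \label{section:further}

Equation \eqref{eq:bishop} allows us to compute the terms of the expansion along
$\Sigma$. We compute the first one. Give $z'$ weight $1$ and $u$ weight $2$. By
Chern--Moser~\cite{ChernMoser}, there are local holomorphic coordinates centered
at $p\in\partial D$ in which \eqref{eq:graph} holds with
\begin{equation} \label{eq:CM}
h=|z'|^2+S(z')+(\text{terms of weight at least }5),
\end{equation}
where $S$ is a real harmonic polynomial of bidegree $(2,2)$. For $n\geq3$, the
point $p$ is \emph{umbilical} if $S=0$.

\begin{prop} \label{prop:CM}
Let $D$ be strongly pseudoconvex. If $r=\Im z_n-h$ near $p$, with $h$ as in
\eqref{eq:CM}, then
\begin{equation}
R\bigl(p;(e,0)\bigr)=\frac{S(e)}{|e|^2},\qquad e\in\C^{n-1}\setminus\{0\}.
\end{equation}
Consequently, for $n\geq3$ and any defining function, $R(p;\cdot)$ is a quadratic
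form on $T^c_p\partial D$ if and only if $p$ is umbilical.
\end{prop}

\begin{proof}
The construction in Lemma~\ref{lemma:exp} can be started from any local
holomorphic coordinates. So we may take $p_0=p$ and assume that it uses the given
coordinates at $p$. Then $N=S_{z'}$ modulo terms of weight at least $4$. By
\eqref{eq:firstorder},
\begin{equation}
\overline{N(Z_\xi,U_\xi)}=\zeta S_{\bar z'}(\xi)+O(|\xi|^4).
\end{equation}
The operator $\Pi$ annihilates the first term, so $Z_\xi=\zeta\xi+O(|\xi|^4)$. It
follows that $h(Z_\xi,U_\xi)=|\xi|^2+S(\xi)+O(|\xi|^5)$, and so
$U_\xi=O(|\xi|^5)$.

By homogeneity assume $|e|=1$, and put $\xi=xe$. Give $x$ weight $1$ and $s$
weight $2$, and write $O_j$ for terms of weight at least $j$. By
\eqref{eq:formal},
\begin{equation}
\Phi=\bigl(xe+O_4,\ is+iS(e)s^2+O_5\bigr).
\end{equation}
Therefore $r\circ\Phi=s-|x|^2+S(e)(s^2-|x|^4)+O_5$, and
$\mu=1+S(e)(s+|x|^2)+O_3$. The formula now follows from \eqref{eq:bR}.

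A change of $r$ adds a Hermitian form to $R(p;\cdot)$. A harmonic polynomial that
is divisible by $|z'|^2$ is zero. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horo}]
For $z\in D$ we have $B(z,p)>0$ by Theorem~\ref{thm:main}. So $k_D(z,w)\to\infty$
as $w\to p$, and
\begin{equation}
\lim_{w\to p}e^{2k_D(z,w)-2k_D(z_0,w)}
=\lim_{w\to p}\frac{\sinh^2k_D(z,w)}{\sinh^2k_D(z_0,w)}
=\frac{B(z,p)}{r(z)}\cdot\frac{r(z_0)}{B(z_0,p)} .
\end{equation}
This identifies the horospheres.

Extend $b$ to a smooth function on $\cX$, so that $B(z,p)$ is defined for all $z$.
Let
\begin{equation}
L(z)=\sum_{1\leq|\alpha|\leq3}\frac{\partial_z^\alpha r(p)}{\alpha!}(z-p)^\alpha .
\end{equation}
We claim that for every unit vector $v$ with $dr_p(v)>0$, the point $z=p+\tau v$
satisfies
\begin{equation} \label{eq:quartic}
B(z,p)-|L(z)|^2=\tau^4\,|\partial r(p)\cdot v|^2R(p;v)+O(\tau^5)
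\qquad\text{as }\tau\to0^+ .
\end{equation}
The point $(p,p,[v])$ is not in $\Sigma$, so it lies in a chart from
\S\ref{section:fixed}, with $\sigma=1$. In this chart $z=\Phi(x,t)$ and
$p=\Phi(y,t)$, where $|y|=1$ and $|x-y|$ is comparable to $\tau$. The following
estimates are uniform in $(y,t)$, and we drop $t$ from the notation. By
\eqref{eq:bR},
\begin{equation}
\log\mu(x)=\log\mu(y)+2\Re g(x)+R\bigl(p;(x-y)\Phi_x(y)\bigr)+O(\tau^3),
\end{equation}
where $g$ is a holomorphic quadratic polynomial with $g(y)=0$. The term containing
$R$ equals $\tau^2R(p;v)+O(\tau^3)$. Now expand both sides of \eqref{eq:mu} at $y$,
and keep the terms that do not contain $\bar x-\bar y$. As $\Phi$ is holomorphic,
this gives
\begin{equation}
L(z)=(1-x\bar y)\mu(y)e^{g(x)}+O(\tau^4).
\end{equation}
Since $|1-x\bar y|=|x-y|$ and $B(z,p)=|x-y|^2\mu(x)\mu(y)$, we obtain
$B(z,p)=|L(z)|^2\bigl(1+\tau^2R(p;v)\bigr)+O(\tau^5)$. This proves
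\eqref{eq:quartic}.

The left side of \eqref{eq:quartic} is a smooth function of
$(\tau,v)\in\R\times S^{2n-1}$, and it is invariant under
$(\tau,v)\mapsto(-\tau,-v)$. By this symmetry and continuity, \eqref{eq:quartic}
holds uniformly for all unit vectors $v$, and the left side is $\tau^4$ times a
smooth function of $(\tau,v)$. Its derivatives of order $j$ in $z$ are therefore
$O(|z-p|^{4-j})$ for $z\neq p$. Hence $B(\cdot,p)$ is of class $C^{3,1}$ near $p$.

The function $c\,r-B(\cdot,p)$ has differential $c\,dr$ at $p$. So near $p$ it
increases in the direction of the inner normal at $p$. It is nonpositive on
$\partial D$, so near $p$ it is positive only at points of $D$. It is thus a local
$C^{3,1}$ defining function for the horosphere. Its Hessian at $p$ is that of
$c\,r-|L|^2$, which is negative definite on the real tangent space $T_p\partial D$.
This gives strong convexity.

Finally, suppose that the boundary of the horosphere is of class $C^4$ near $p$.
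Parametrize it as a graph $z(v)=p+v+O(|v|^2)$ over $v\in T_p\partial D$. By
\eqref{eq:quartic},
\begin{equation}
c\,r\bigl(z(v)\bigr)-\bigl|L\bigl(z(v)\bigr)\bigr|^2
=|\partial r(p)\cdot v|^2R(p;v)+O(|v|^5).
\end{equation}
The left side is of class $C^4$, so the first term on the right is a homogeneous
polynomial of degree four. On $T_p\partial D$ the factor $|\partial r(p)\cdot v|^2$
is the square of a nonzero real linear form. Since $|R(p;v)|\leq C|v|^2$, the
polynomial is divisible by this square. By continuity $R(p;\cdot)$ is a quadratic
form on all of $T_p\partial D$, and in particular on $T^c_p\partial D$. If
$n\geq3$, then $p$ is umbilical by Proposition~\ref{prop:CM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abate}
M.~Abate, \emph{Horospheres and iterates of holomorphic maps},
Math. Z. \textbf{198} (1988), 225--238.

\bibitem{BaloghBonk}
Z.~M. Balogh and M.~Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on
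strictly pseudoconvex domains}, Comment. Math. Helv. \textbf{75} (2000), 504--533.

\bibitem{Bishop}
E.~Bishop, \emph{Differentiable manifolds in complex Euclidean space},
Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{BFW}
F.~Bracci, J.~E. Forn\ae ss, and E.~F. Wold, \emph{Comparison of invariant metrics
and distances on strongly pseudoconvex domains and worm domains},
Math. Z. \textbf{292} (2019), 879--893.

\bibitem{BP}
F.~Bracci and G.~Patrizio, \emph{Monge--Amp\`ere foliations with singularities at
the boundary of strongly convex domains}, Math. Ann. \textbf{332} (2005), 499--522.

\bibitem{BPT}
F.~Bracci, G.~Patrizio, and S.~Trapani, \emph{The pluricomplex Poisson kernel for
strongly convex domains}, Trans. Amer. Math. Soc. \textbf{361} (2009), 979--1005.

\bibitem{BurnsKrantz}
D.~M. Burns and S.~G. Krantz, \emph{Rigidity of holomorphic mappings and a new
Schwarz lemma at the boundary}, J. Amer. Math. Soc. \textbf{7} (1994), 661--676.

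\bibitem{CHL}
C.-H. Chang, M.~C. Hu, and H.-P. Lee, \emph{Extremal analytic discs with prescribed
boundary data}, Trans. Amer. Math. Soc. \textbf{310} (1988), 355--369.

\bibitem{ChernMoser}
S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex manifolds},
Acta Math. \textbf{133} (1974), 219--271.

\bibitem{Fefferman}
C.~Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex
domains}, Invent. Math. \textbf{26} (1974), 1--65.

\bibitem{Fornaess}
J.~E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains},
Amer. J. Math. \textbf{98} (1976), 529--569.

\bibitem{Fu}
S.~Fu, \emph{Asymptotic expansions of invariant metrics of strictly pseudoconvex
domains}, Canad. Math. Bull. \textbf{38} (1995), 196--206.

\bibitem{Graham}
I.~Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on
strongly pseudoconvex domains in $\C^n$ with smooth boundary},
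Trans. Amer. Math. Soc. \textbf{207} (1975), 219--240.

\bibitem{Huang}
X.~Huang, \emph{A preservation principle of extremal mappings near a strongly
pseudoconvex point and its applications}, Illinois J. Math. \textbf{38} (1994),
283--302.

\bibitem{HuangWang}
X.~Huang and X.~Wang, \emph{Complex geodesics and complex Monge--Amp\`ere equations
with boundary singularities}, Math. Ann. \textbf{382} (2022), 1825--1864.

\bibitem{KNO}
\L.~Kosi\'nski, N.~Nikolov, and A.~Y. \"Okten, \emph{Precise estimates of invariant
distances on strongly pseudoconvex domains}, Adv. Math. (2025).

\bibitem{LNR1}
J.~Lebl, A.~Noell, and S.~Ravisankar, \emph{Extension of CR functions from
boundaries in $\C^n\times\R$}, Indiana Univ. Math. J. \textbf{66} (2017), 901--925.

\bibitem{LNR2}
J.~Lebl, A.~Noell, and S.~Ravisankar, \emph{On Lewy extension for smooth
hypersurfaces in $\C^n\times\R$}, Trans. Amer. Math. Soc. \textbf{371} (2019),
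6581--6603.

\bibitem{LeeMelrose}
J.~Lee and R.~Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere
equation}, Acta Math. \textbf{148} (1982), 159--192.

\bibitem{Lempert81}
L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur
la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{Lempert84}
L.~Lempert, \emph{Intrinsic distances and holomorphic retracts}, Complex analysis
and applications '81 (Varna, 1981), Bulgar. Acad. Sci., Sofia, 1984, 341--364.

\bibitem{Ma}
D.~Ma, \emph{Sharp estimates of the Kobayashi metric near strongly pseudoconvex
points}, Contemp. Math. \textbf{137} (1992), 329--338.

\bibitem{Tumanov}
A.~Tumanov, \emph{Extremal discs and the regularity of CR mappings in higher
codimension}, Amer. J. Math. \textbf{123} (2001), 445--473.

\bibitem{Webster}
S.~M. Webster, \emph{On the reflection principle in several complex variables},
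Proc. Amer. Math. Soc. \textbf{71} (1978), 26--28.

\bibitem{Zajac}
S.~Zaj\k{a}c, \emph{Complex geodesics in convex tube domains},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 1337--1361.

\end{thebibliography}

\end{document}
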